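\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note*}{Note}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\un}{\mathbf e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mic}{\mathbf{Sympl}_{\mathbf{mic}}^{\mathbf{ext}}}
\newcommand{\Lift}{\mathbf{Lift}_{\hbar}}
\newcommand{\Pois}{\mathbf{Poiss}_{\hbar}}
\newcommand{\Quant}{\mathbf{Quant}}
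\newcommand{\Star}{\mathbf{Star}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Euc}{\mathbf{Euc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\ms}{\operatorname{ss}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\crit}{crit}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Functorial Quantization\\ of Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a symmetric monoidal quantization functor on the extended
microsymplectic category, with the Tamarkin category in the role of the
complex numbers. It gives every Poisson manifold a non-formal star product on
a sheaf of stable $\infty$-categories, and it turns every Poisson map into a
monoidal functor. We prove that the category of these star products is
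anti-equivalent to the category of smooth Poisson deformations of the zero
bracket.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Classical observables form a contravariant functor on the category of Poisson
manifolds and Poisson maps. One would like quantum observables to do the same.
For objects, Kontsevich's theorem \cite{Ko} gives a complete answer in terms
of formal power series: every Poisson manifold has a star product, and star
products are classified by formal Poisson structures.

The morphisms are much less cooperative. Theorems of Groenewold--van Hove type
\cite{Go} obstruct the quantization of all the symmetries of a symplectic
manifold at once. Even a single Poisson map may fail to lift to Kontsevich's
algebras; Willwacher \cite{Wi} showed this for the inclusion of a point at
which the bracket vanishes. Coisotropic submanifolds carry similar anomalies
\cite{CF}.

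Cattaneo, Dherin and Weinstein proposed in \cite{CDW1} a geometric route to a
functor. They introduced the symmetric monoidal category $\Mic$ of symplectic
microfolds and micromorphisms, and they later identified its monoids with
Poisson manifolds \cite{CDW3}. Any monoidal functor from $\Mic$ to a linear
category therefore quantizes all Poisson manifolds and all Poisson maps. The
problem is to find such a functor.

Two lines of work bear on it. The first attaches to a micromorphism with
generating function $S$ the Fourier integral operators with kernel
$a\,e^{iS/\hbar}$, as in \cite{CDW4}. These operators form a category, but the
amplitude $a$ is an additional datum, and one does not obtain a functor on
$\Mic$ itself. For monoids, the phase is studied in \cite{CDF,Ca} and the
leading amplitude in \cite{CL}. The second line attaches categories to
symplectic manifolds and functors to canonical relations. Pascaleff \cite{Pa},
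who credits related ideas to Gualtieri, Suboti\'c and Teleman, explained that
the Fukaya category of a symplectic groupoid should be monoidal, assuming a
coherent theory of composition. He also pointed to Tamarkin's sheaves
\cite{Ta} as a possible setting. In sheaf theory, hamiltonian isotopies were
quantized by Guillermou, Kashiwara and Schapira \cite{GKS}, and a composition
theorem for exact correspondences, under a gappedness condition, was proved by
Li, Nadler and Shende \cite{LNS}. To our knowledge, this line has not produced
a monoidal category for a general Poisson manifold, nor a functor on Poisson
maps, nor a classification.

Here we obtain all three by reading the formulas of the first approach in the
language of the second. Following Tamarkin, the wave $e^{if/\hbar}$ on a
manifold $M$ is replaced by the constant sheaf $e^{f}$ on
$\{t+f\geq0\}\subset M\times\R$, and integrals are replaced by direct images
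with proper supports. We work with a sheaf of categories $\cO_M$ whose
sections are germs at $\hbar=0$ of families of sheaves with bounded momenta.
It depends only on the manifold $M$.

Two facts make the construction work. The stationary phase formula holds with
neither a determinant nor correction terms, so that no amplitude is needed.
Moreover, a functor with kernel $e^{S}$ is unique up to a contractible choice
once it is required to preserve the unit. The second fact supplies the gluing
and all the higher coherences.

\subsection*{Quantization}

We construct a faithful symmetric monoidal functor $Q$ on $\Mic$ that sends
$[T^*M,M]$ to $\cO_M$ (Theorem \ref{thm:functor}). As a consequence, every
smooth Poisson manifold, integrable or not, has a monoidal structure $\star$
on $\cO_M$ that deforms the tensor product, and every Poisson map induces a
monoidal functor, compatibly with composition and products (Corollary
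\ref{cor:main}). In a chart,
\[
F_1\star F_2=\int_{p_1,p_2}\widehat F_1(p_1)\otimes\widehat F_2(p_2)\otimes
e^{S(\hbar p_1,\hbar p_2,x)/\hbar},
\]
where $S$ generates the multiplication of the local symplectic groupoid. The
parameter $\hbar$ is a small real number, and associativity is exact. Poisson
group actions and coisotropic submanifolds are quantized without anomaly. For
analytic Poisson manifolds, Euler characteristics turn $Q$ into a functor with
values in ordinary associative algebras (Theorem \ref{thm:euler}).

\subsection*{Classification}

We also prove the converse. Call a deformation of $(\cO_M,\otimes)$ a star
product if the product of two plane waves is the exponential of a smooth
function of all the variables. The $\infty$-category of star products, with
homomorphisms subject to the same condition, is then anti-equivalent to the
ordinary category of smooth families of Poisson structures $\pi_\hbar$ with
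$\pi_0=0$ (Theorem \ref{thm:class}). This is a counterpart of Kontsevich's
classification that is non-formal and that includes all morphisms.

The change of coefficients is essential to these results. We do not obtain
operators on Hilbert spaces, or a functor to deformations of $C^\infty(M)$,
where the obstructions above remain in force. Also, as always in
microgeometry, only a neighborhood of the units of the symplectic groupoid is
quantized; we do not construct a Fukaya category of the whole groupoid.

\section{Deformed cotangent lifts}\label{sec:lifts}

\subsection{Definitions}

A \textbf{family} of maps $X\to Y$ is the germ along $X\times\{0\}$ of a
smooth map $X\times\R_\hbar\to Y$. Families of functions and of tensors are
defined in the same way. We use two elementary principles. If a family is a
closed embedding or a diffeomorphism at $\hbar=0$, then, with $\hbar$ appended
as a last component, it is a germ of embedding or of diffeomorphism. If a
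family of vector fields is complete at $\hbar=0$, then its time-one flow is a
well defined family.

\begin{notation*}
We write $\varpi:T^*A\to A$ for the projection and $0_x$ for the zero covector
at $x$. The symplectic form is $dp\wedge dx$, and $\{p_i,x^j\}=\delta_i^j$.
In set-theoretic arguments about germs, a ``point'' is allowed to depend
smoothly on $\hbar$ and on auxiliary parameters.
\end{notation*}

The cotangent lift of $\phi:B\to A$ is the canonical relation
\[
T^*\phi=\big\{(x,p;y,\eta):\ x=\phi(y),\ \eta=(T_y\phi)^*p\big\}
\subset\overline{T^*A}\times T^*B .
\]

\begin{defn}
A \textbf{deformed cotangent lift} $V:A\to B$ over $\phi$ is a germ along
$T^*\phi\times\{0\}$ of a submanifold of $T^*A\times T^*B\times\R$, transverse
to $\{\hbar=0\}$, such that its slices $V_\hbar$ are canonical relations,
$V_0=T^*\phi$, and $\eta=0$ wherever $p=0$.
\end{defn}

The points of $V$ with $p=0$ are of the form $(0_{\phi_\hbar(y)},0_y)$ for a
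family $\phi_\hbar$ with $\phi_0=\phi$. We call it the \textbf{core} of $V$.

\begin{defn}
A \textbf{phase} on $\R^n\times B$ is a family of functions $S(p,y,\hbar)$
that vanishes at $p=0$ and is linear in $p$ at $\hbar=0$.
\end{defn}

\begin{lem}
The equations $x=\partial_pS$, $\eta=\partial_yS$ put phases on $\R^n\times B$
in bijection with deformed cotangent lifts $\R^n\to B$.
\end{lem}

\begin{proof}
The functions $(p,y,\hbar)$ are coordinates on $V$, because $(p,y)$ are
coordinates on $V_0$. The form $x\,dp+\eta\,dy$ is closed on each slice and
restricts to zero on $\{p=0\}$. Its primitive vanishing there is
$S=\int_0^1\pair{p}{x(sp,y,\hbar)}\,ds$. The converse is immediate.
\end{proof}

\subsection{Composition}

The fibered product of two composable cotangent lifts is transverse, and it
projects diffeomorphically onto the cotangent lift of the composite map.
Transversality and embeddedness persist near $\hbar=0$. Hence deformed
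cotangent lifts compose as relations. They form a category $\Lift$, whose
objects are manifolds and which is symmetric monoidal for the product of
manifolds. If $V:\R^n\to\R^m$ and $W:\R^m\to B$ have phases $S$ and $R$, then
$W\circ V$ has the phase
\begin{equation}\label{eq:comp}
\crit_{x,q}\big(S(p,x,\hbar)-\pair qx+R(q,y,\hbar)\big).
\end{equation}
This denotes the value at the critical point that continues the unique,
nondegenerate critical point at $\hbar=0$. Indeed, the critical point
equations are the equations of the fibered product.

\subsection{Examples}

\subsubsection*{The unit}
The only morphism from the point to $A$ is the zero section. We denote it
by $\un$.

\subsubsection*{Functions}
A family of functions $f$ on $A$ gives a morphism $\R\to A$ with phase $sf$,
$s\in\R$. We compose it with $V:A\to B$ and evaluate the resulting phase at
$s=1$. This yields a family of functions $Vf$ on $B$, which is the nonlinear
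pullback of Voronov \cite{Vor}.

\subsubsection*{Micromorphisms}
Let $V:[T^*A,A]\to[T^*B,B]$ be a symplectic micromorphism. By
\cite[Proposition 3.3]{CDW1}, it is transverse to the vertical splitting. In a
chart of $A$, this says that $(p,y)$ are coordinates on $V$ near its core.
Thus $V$ has a generating function $S(p,y)$ with $S(0,y)=0$. The relations
\[
V_\hbar=\big\{(x,p;y,\eta):\ (x,\hbar p;y,\hbar\eta)\in V\big\},
\qquad\hbar\neq0,
\]
extend to a deformed cotangent lift, with phase $S(\hbar p,y)/\hbar$.
Rescaling commutes with composition and with products, and the new phase
determines the germ of $S$. By the lagrangian embedding theorem, the inclusion
of the cotangent microbundles into $\Mic$ is an equivalence of symmetric
monoidal categories. We therefore have a faithful symmetric monoidal functor
\begin{equation}\label{eq:rescale}
\Mic\longrightarrow\Lift .
\end{equation}

\section{Monoids}\label{sec:monoids}

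Let $\Pois$ be the category whose objects are manifolds with a family of
Poisson structures $\pi_\hbar$ such that $\pi_0=0$, and whose morphisms are
the families of Poisson maps. In this section, we identify its opposite with
the category $\Alg(\Lift)$ of monoids in $\Lift$. This is a version for
families of the main result of \cite{CDW3}. Since most morphisms of $\Lift$ do
not come from \eqref{eq:rescale}, we give a full proof. It uses the method of
characteristics, as in \cite{CoDW}.

\begin{defn}
A family $u:T^*B\to M$ is \textbf{basic} if $u_0$ factors through $\varpi$. A
\textbf{realization} of $(M,\pi_\hbar)$ is a family of Poisson maps
$\alpha:T^*M\to M$ with $\alpha_0=\varpi$ and $\alpha(0_x)=x$.
\end{defn}

The next lemma is the spray construction of Crainic and M\u arcu\c t
\cite{CM}, with the proof by Dirac structures found in \cite{FM}.

\begin{lem}\label{lem:real}
Every object of $\Pois$ has a realization.
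\end{lem}

\begin{proof}
Choose a linear connection on $T^*M$. Let $X$ be the family of vector fields
on $T^*M$ whose value at $\xi$ is the horizontal lift of
$\pi_\hbar^\sharp\xi$, and let $\gamma_s$ be its flow. With $\theta=p\,dx$,
set
\[
\theta_\hbar=\int_0^1\gamma_s^*\theta\,ds,\qquad\omega_\hbar=d\theta_\hbar .
\]
Since $X=0$ at $\hbar=0$, these families are defined and $\omega_\hbar$ is
symplectic.

The pair $(X,\theta)$ is a section of the pulled back Dirac structure
$L=\{(v,\varpi^*a):\varpi_*v=\pi_\hbar^\sharp a\}$. Its Courant flow therefore
preserves $L$. At time one, this means that $(v,\beta)\in\gamma_1^*L$ if and
only if $(v,\beta-\iota_v\omega_\hbar)\in L$. If $v$ is tangent to a fiber of
$\varpi\circ\gamma_1$, we may take $\beta=0$. We obtain
$\iota_v\omega_\hbar=-\varpi^*a$ and $\varpi_*v=\pi_\hbar^\sharp a$ for some
covector $a$. Every $a$ occurs, for reasons of dimension. Hence $\varpi$ is a
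Poisson map from $\omega_\hbar$ to $\pi_\hbar$.

The form $\theta_\hbar-\theta$ vanishes at $\hbar=0$ and at the points of the
zero section. Moser's argument thus gives a family $\psi$ with
$\psi^*\omega_\hbar=d\theta$ that is the identity at $\hbar=0$ and on the zero
section. We take $\alpha=\varpi\circ\psi$.
\end{proof}

\begin{lem}\label{lem:flow}
Let $\alpha$ be a realization of $(M,\pi_\hbar)$, let $u:T^*B\to M$ be a basic
family of Poisson maps, and let $W':A\to B$ be a morphism of $\Lift$. There is
a unique morphism $W:M\times A\to B$ such that $W\circ(\un\otimes\id)=W'$ and
\[
\alpha(z)=u(w)\quad\text{for all }(z,z',w)\in W .
\]
\end{lem}

\begin{proof}
The equation $\alpha(z)=u(w)$ defines a submanifold $\Sigma$ of
$\overline{T^*M}\times\overline{T^*A}\times T^*B$, which is coisotropic since
both maps are Poisson. Write $u_0=\phi\circ\varpi$. By uniqueness, local
solutions over $B$ will glue, so we may assume that $\phi$ takes its values in
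a chart. Then $\Sigma$ is cut out by the functions $h^i=u^i(w)-\alpha^i(z)$.
It contains the isotropic submanifold
\[
N=\big\{(0_{u(w)},z',w):\ (z',w)\in W'\big\}.
\]
For $p\in\R^{\dim M}$ and $\zeta\in N$, let $j(p,\zeta)$ be the image of
$\zeta$ under the time-one hamiltonian flow of $-\pair ph$. At $\hbar=0$, this
flow adds $p$ to $z$ and $(T\phi)^*p$ to $w$. So $j$ is then a diffeomorphism
onto a cotangent lift, and it is a germ of embedding. Let $W$ be its image.

For fixed $\zeta$, the map $j$ parametrizes an open part of a characteristic
leaf of $\Sigma$. For fixed $p$, its image is isotropic and contained in
$\Sigma$. Hence the slices of $W$ are isotropic, and they are lagrangian by a
dimension count. The covector part of $z$, together with $\zeta$, is a
coordinate system on each slice, so that $z$ is a zero covector exactly on
$N$. Thus $W$ is a morphism with the required properties.

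Any other solution is lagrangian, contains $N$ and lies in $\Sigma$. The
hamiltonian vector fields of the $h^i$ are then tangent to it. It therefore
contains the image of $j$, and it has the same dimension.
\end{proof}

\begin{thm}\label{thm:monoids}
There is an equivalence of symmetric monoidal categories
\[
\Alg(\Lift)\longrightarrow\Pois^{\mathrm{op}}
\]
that preserves the underlying manifolds and sends a morphism to its core.
Moreover, the actions on $B$ of the monoid corresponding to $(M,\pi_\hbar)$
are in bijection with the basic families of Poisson maps $T^*B\to M$.
\end{thm}

\begin{proof}
\underline{First step}: the functor. Let $\mu$ be a monoid structure on $M$
and let $\nu:M\times B\to B$ be an action. By the unit axiom, the points of
$\nu$ whose first entry is a zero covector are the $(0_{u(w)},w,w)$, for a
basic family $u:T^*B\to M$. When $\nu=\mu$, we call this family $\alpha$. The
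right unit axiom gives $\alpha(0_x)=x$, and so $\alpha_0=\varpi$.

If $(z,w',w)\in\nu$, then $(0_{\alpha(z)},z,w',w)$ belongs to
$\nu\circ(\mu\otimes\id)=\nu\circ(\id\otimes\nu)$. This implies that
\begin{equation}\label{eq:moment}
\alpha(z)=u(w)\quad\text{for all }(z,w',w)\in\nu .
\end{equation}
The functions vanishing on a lagrangian submanifold are closed under the
Poisson bracket. Therefore $\{\alpha^*f,\alpha^*g\}(z)=\{u^*f,u^*g\}(w)$ on
$\nu$. Define $\{f,g\}_\hbar$ as the restriction of $\{\alpha^*f,\alpha^*g\}$
to the zero section. Evaluating at $(0_{u(w)},w,w)$, we find
\[
\{u^*f,u^*g\}=u^*\{f,g\}_\hbar .
\]
For $u=\alpha$, this proves the Jacobi identity, as $\alpha^*$ is injective.
We have obtained an object of $\Pois$ with realization $\alpha$, and we have
shown that $u$ is Poisson. The realization of a tensor product of monoids is
the product of the realizations.

Let $V:(M,\mu)\to(M',\mu')$ be a monoid morphism with core $\phi_\hbar$. If
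$(z,w)\in V$, then $(0_{\alpha(z)},z,w)$ belongs to
$V\circ\mu=\mu'\circ(V\otimes V)$. Hence
\begin{equation}\label{eq:morph}
\alpha(z)=\phi_\hbar(\alpha'(w))\quad\text{for all }(z,w)\in V .
\end{equation}
Taking brackets as before and evaluating at zero covectors, we see that
$\phi_\hbar$ is Poisson. This defines the functor.

\underline{Second step}: full faithfulness. Let $\phi_\hbar:M'\to M$ be a
family of Poisson maps and set $u=\phi_\hbar\circ\alpha'$. By Lemma
\ref{lem:flow}, with $A$ a point, exactly one morphism $V$ satisfies
\eqref{eq:morph}. Its core is $\phi_\hbar$. By \eqref{eq:moment} and
\eqref{eq:morph}, the equation $\alpha(z_1)=u(w)$ holds at all points
$(z_1,z_2,w)$ of $V\circ\mu$ and of $\mu'\circ(V\otimes V)$. Both morphisms
give $V$ when composed with $\un\otimes\id$. They are equal by Lemma
\ref{lem:flow}, so $V$ is a monoid morphism.

\underline{Third step}: existence of monoids and actions. Choose a realization
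$\alpha$ of $(M,\pi_\hbar)$. For a basic Poisson family $u$, let $\nu$ be the
morphism given by Lemma \ref{lem:flow} with $W'=\id_B$. Let $\mu$ be the one
obtained for $u=\alpha$. The left unit axioms hold by construction. The
equation $\alpha(z)=\alpha(w)$ holds on both $\mu\circ(\id\otimes\un)$ and
$\id$, so these are equal. The equation $\alpha(z_1)=u(w)$, where $z_1$ is the
first entry and $w$ the last, holds on both $\nu\circ(\mu\otimes\id)$ and
$\nu\circ(\id\otimes\nu)$. Both give $\nu$ when $\un$ is inserted in the first
entry, so they are equal as well. Thus $\mu$ is a monoid with realization
$\alpha$, and $\nu$ is an action that gives back $u$. Finally, an action is
determined by $u$, in view of \eqref{eq:moment} and Lemma \ref{lem:flow}.
\end{proof}

For a monoid $\mu$ and families of functions $f,g$ on $M$, we set
$f\bullet g=\mu(f\oplus g)$, where $(f\oplus g)(x_1,x_2)=f(x_1)+g(x_2)$.

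\begin{prop}\label{prop:dirac}
We have $f\bullet g=f+g+O(\hbar)$ and
$f\bullet g-g\bullet f=\{f,g\}_\hbar+O(\hbar^2)$.
\end{prop}

\begin{proof}
In a chart, the phase of $\mu$ is
$\pair{p_1+p_2}{y}+\hbar\,b(p_1,p_2,y)+O(\hbar^2)$. By \eqref{eq:comp},
$f\bullet g=f+g+\hbar\,b(df,dg,y)+O(\hbar^2)$. Associativity makes $b$ a
$2$-cocycle on the additive group of momenta. Its antisymmetrization is
therefore bilinear, with matrix $b^{ij}-b^{ji}$, where
$b^{ij}=\partial_{p_{1,i}}\partial_{p_{2,j}}b(0,0,y)$. On the other hand,
$\alpha(y,p)=y+\hbar\,\partial_{p_1}b(0,p,y)+O(\hbar^2)$, which gives
$\pi_\hbar^{ij}=\hbar(b^{ij}-b^{ji})+O(\hbar^2)$.
\end{proof}

\section{Lipschitz sheaves}\label{sec:sheaves}

\subsection{Tamarkin categories}

We fix a field $\kk$. Sheaves on a locally compact space take their values in
the derived $\infty$-category of $\kk$. We refer to \cite{HTT,HA} for
$\infty$-categories, to \cite{Vol} for the six operations, and to \cite{KS}
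for the microsupport $\MS$. The estimates of \cite{KS} are used for unbounded
complexes, as in \cite{Ta}; see also \cite{RS}.

Sheaves on $X\times\R_t$ have a product $\otimes$, which is the tensor product
along $X$ and the convolution with proper supports along $t$. The
\textbf{Tamarkin category} $\cT(X)$ consists of the sheaves $F$ for which
$F\otimes\kk_{\{t\geq0\}}\to F$ is an isomorphism. It is presentable, stable
and symmetric monoidal, with unit $\one=\kk_{\{t\geq0\}}$. For a continuous
function $f$ on $X$, we set
\[
e^f=\kk_{\{t+f\geq0\}} .
\]
Then $F\otimes e^f$ is the inverse image of $F$ under
$(x,t)\mapsto(x,t+f(x))$. In particular,
\begin{equation}\label{eq:end}
e^f\otimes e^g\simeq e^{f+g},\qquad
\operatorname{End}(e^f)\simeq\operatorname{End}(\one)\simeq R\Gamma(X;\kk).
\end{equation}
We write $\int_x$ for the direct image with proper supports along a variable
$x$, and we omit inverse images under projections. The view of
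$\cT(\mathrm{pt})$ as a ring of coefficients containing an exponential is
developed in \cite{Sc}. We need the following known facts.

\begin{enumerate}
\item[(T1)] Let $\Lambda=\cT(\R_\hbar)$, and let $I\subset\R_\hbar$ be an open
interval. Then
\[
\cT(X\times I)\otimes_\Lambda\cT(Y\times I)\simeq\cT(X\times Y\times I).
\]
The $\Lambda$-linear colimit preserving functors
$\cT(X\times\R)\to\cT(Y\times I)$ form a category equivalent to
$\cT(X\times Y\times I)$, the \textbf{kernel} $K$ acting by
$G\mapsto\int_xG\otimes K$. Both statements follow from the K\"unneth formula
and the self-duality of categories of sheaves, since $\cT(X)$ is the category
of sheaves on $X$ with values in $\cT(\mathrm{pt})$; see \cite{KSZ,Vol}.

\item[(T2)] Let $X$ be a manifold and $F\in\cT(X)$. Write $(\xi,\tau)$ for
covectors at $(x,t)$. Then $\MS(F)\subset\{\tau\geq0\}$. Let
$\ms(F)\subset T^*X$ be the closure of the set of the $(x,\xi)$ such that
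$(x,t;\xi,1)\in\MS(F)$ for some $t$. Then $F$ vanishes on every open set over
which $\ms(F)$ is empty; see \cite{Ta,GS}.

\item[(T3)] The Fourier transform on $\R^n$, with arbitrary parameters, is an
equivalence:
\[
\widehat F=\int_xF\otimes e^{-\pair px}[n],\qquad
F\simeq\int_p\widehat F\otimes e^{\pair px}.
\]
For $F\in\cT(\R^n)$, one has $(x,p)\in\ms(F)$ if and only if
$(p,-x)\in\ms(\widehat F)$. These are \cite[Theorems 3.5 and 3.6]{Ta}; the
first is an identity between kernels, which is why parameters are allowed.
\end{enumerate}

\subsection{Bounded momenta}

We write $D_c\subset\R^n$ for the closed ball of radius $c$ and $I_\delta$ for
the interval $|\hbar|<\delta$.

\begin{defn}
Let $U$ be a riemannian manifold. An object $F$ of $\cT(U\times I)$ is
\textbf{$c$-Lipschitz} if $|\xi|\leq c\tau$ on $\MS(F)$, where $\xi$ is the
component of the covector along $U$. These objects form the category
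$\cT_c(U\times I)$.
\end{defn}

No condition is imposed on the component along $\hbar$. Sheaves with
microsupport in a given closed conic set form a presentable category that is
closed under colimits (see \cite{GV,KSZ}), and so the same holds for
$\cT_c(U\times I)$. By \cite[Corollaries 6.4.4 and 6.4.5]{KS}, the inequality
$|\xi|\leq c\tau$ is preserved when $F$ is restricted to a value of $\hbar$,
and when it is restricted to a subinterval and extended by zero (see also
\cite[Theorem 6.3.1]{KS}). It is preserved by translations in $t$ as well.
Hence $\cT_c(U\times I)$ is a $\Lambda$-submodule. By
\cite[Proposition 5.4.13]{KS}, the inverse image under a smooth map with
derivative bounded by $b$ sends $\cT_c$ to $\cT_{bc}$.

\begin{lem}\label{lem:est}
Let $G\in\cT(D_c\times I)$, and let $S$ be smooth near
$D_c\times\Omega\times I$, with $|\partial_yS|\leq c'$. Then
$F=\int_pG\otimes e^S$ belongs to $\cT_{c'}(\Omega\times I)$. For each $\hbar$,
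\[
\ms(F_\hbar)\subset\big\{(y,\partial_yS):\ (p,-\partial_pS)\in\ms(G_\hbar)\big\}.
\]
\end{lem}

\begin{proof}
The sheaf $G\otimes e^S$ is the inverse image of $G$ under the submersion
$(p,y,\hbar,t)\mapsto(p,\hbar,t+S)$, and the projection along $p$ is proper on
its support. Both claims follow from \cite[Propositions 5.4.4 and 5.4.5]{KS}
and the inequality $\tau\geq0$.
\end{proof}

\begin{lem}\label{lem:band}
The Fourier transform identifies $\cT_c(\R^n\times I)$ with
$\cT(D_c\times I)$. If a continuous function $f$ on $\R^n\times Z$ is
$c$-Lipschitz in $x\in\R^n$, then the Fourier transform of $e^f$ is supported
on $D_c\times Z$.
\end{lem}

\begin{proof}
If $F$ is $c$-Lipschitz, then $\ms(\widehat F_\hbar)$ lies over $D_c$ by (T3).
So $\widehat F$ is supported on $D_c\times I$ by (T2). The converse is Lemma
\ref{lem:est} with $S=\pair px$. For the last claim, let $|p|>c$. On each line
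parallel to $p$, the function $f-\pair px$ is a homeomorphism onto $\R$. The
integral of its exponential along the line is zero, because a closed half-line
has no cohomology with compact supports.
\end{proof}

\subsection{The sheaf $\cO_A$}

We now let $c\to\infty$ and $\delta\to0$. We want a functor between the
resulting categories to come with bounds that depend only on $c$. This is
achieved by taking the colimits formally, as one does for bornological vector
spaces.

Let $\Mod_\Lambda$ be the $\infty$-category of presentable $\Lambda$-linear
categories. In a larger universe, $\operatorname{Ind}(\Mod_\Lambda)$ is
compactly generated and presentably symmetric monoidal. It contains the
idempotent algebra $\K=\colim_\delta\cT(I_\delta)$. We denote by $\cV$ the
category of $\K$-modules. It is compactly generated by the objects
$\mathcal X\otimes\K$ with $\mathcal X\in\Mod_\Lambda$. From now on, colimits
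of categories are taken in this formal sense.

Compact generation has two standard consequences. Filtered colimits in $\cV$
commute with finite limits. Also, a morphism of $\cV$-valued sheaves on a
manifold is an equivalence if it is one on stalks, since this is true for
sheaves of spaces \cite[Section 7.2]{HTT}. Taking the actual colimit of
categories is a lax symmetric monoidal functor on $\cV$ that preserves limits
and filtered colimits. So a $\cV$-valued sheaf has an underlying sheaf of
stable $\infty$-categories, and a sheaf of algebras has an underlying sheaf of
monoidal ones.

\begin{defn}
For a manifold $A$, we let $\cO_A$ be the $\cV$-valued sheaf whose sections
over a compact set $K$ are
\[
\cO_A(K)=\colim_{U\supset K,\;c,\;\delta}\cT_c(U\times I_\delta).
\]
It is \textbf{pointed} by the morphism $\K\to\cO_A$ given by $\one$.
\end{defn}

The metric plays no role here. The formula does define a sheaf, by
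\cite[Theorem 7.3.4.9]{HTT}: the assignment
$U\mapsto\cT_c(U\times I_\delta)$ is a sheaf, and its Mayer--Vietoris squares
survive the filtered colimit.

\begin{note*}
The sections of $\cO_A$ include the exponentials $e^f$ of smooth functions and
the sheaves $\int_ze^{f(z,x)}$ of generating families with compact fiber.
Morphisms carry the usual Morse theory; for instance, the complex of morphisms
from $e^f$ to $e^g$ in $\cT(A)$ computes $H^*(A,\{f<g\};\kk)$.
\end{note*}

The local model for $\cO_A$ is
\[
\cB_n=\colim_{c,\delta}\cT_c(\R^n\times I_\delta)
\simeq\colim_c\cT(D_c\times\R)\otimes\K .
\]
In the second description, the base point is the inclusion of $p=0$. By (T1),
$\cB_n\otimes\cB_m\simeq\cB_{n+m}$. Let $\Euc$ be the category of the spaces
$\R^n$ and of the smooth maps with bounded first and second derivatives.
Inverse images make $\cB$ a contravariant functor on $\Euc$. Likewise, any
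smooth map $g:U\to\R^n$ on an open set $U\subset A$ gives a pointed morphism
$g^*:\cB_n\to\cO_A(U)$.

\begin{lem}\label{lem:pres}
For any pointed $\cV$-valued sheaf $\cG$ on $A$, the spaces of pointed
morphisms satisfy
\[
\Map_*(\cO_A,\cG)\simeq\lim_{g:U\to\R^n}\Map_*\big(\cB_n,\cG(U)\big),
\]
where the transition maps come from restricting $g$ and from composing it with
morphisms of $\Euc$. Moreover, the external product is an equivalence
$\cO_A\boxtimes\cO_B\simeq\cO_{A\times B}$.
\end{lem}

\begin{proof}
Take a chart centered at $a\in A$ and cubes $U_j=(-2^{-j},2^{-j})^d$. Choose
$r_j:\R^d\to\R^d$ in $\Euc$ with derivative bounded by $1$, with image
relatively compact in $U_j$, and equal to the identity on $U_{j+1}$. We have
an inverse sequence
\[
\R^d\hookleftarrow U_1\xleftarrow{\,r_1\,}\R^d\hookleftarrow U_2
\xleftarrow{\,r_2\,}\R^d\hookleftarrow\cdots
\]
in which the composites $U_{j+1}\to U_j$ are the inclusions. Comparing its two
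alternating subsequences, we obtain
\begin{equation}\label{eq:stalk}
\cO_{A,a}\simeq\colim\big(\cB_d\xrightarrow{r_1^*}\cB_d\xrightarrow{r_2^*}
\cdots\big).
\end{equation}

Let us first ignore base points. The limit in the statement is then
corepresented by the coend of the sheaves of sets $C^\infty(-,\R^n)$ against
the objects $\cB_n$, taken over $\Euc$. This coend maps to $\cO_A$. Its stalk
at $a$ is the coend formed with the sets of germs of maps to $\R^n$. Any germ
$g$ is the germ of the morphism $g\circ r_j$ of $\Euc$ for large $j$, and two
morphisms with the same germ agree after composition with some $r_j$. The
functor of germs is thus the colimit of the functors $\Euc(\R^d,-)$ along the
$r_j$. By the Yoneda lemma, the stalk of the coend is the right side of
\eqref{eq:stalk}. Hence the coend is $\cO_A$. The same computation with $\K$
in place of $\cB_n$ yields the constant sheaf $\K$, and passing to fibers
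gives the pointed statement.

Locally, a $c$-Lipschitz object $F$ coincides with $r_j^*F$. By Lemma
\ref{lem:band}, external products therefore preserve the Lipschitz condition,
with uniform constants on compact sets. By \eqref{eq:stalk}, the resulting
morphism $\cO_A\boxtimes\cO_B\to\cO_{A\times B}$ is, on stalks, a colimit of
equivalences $\cB_d\otimes\cB_{d'}\simeq\cB_{d+d'}$.
\end{proof}

\section{Oscillatory functors}\label{sec:osc}

\subsection{Definitions}

Let $\Omega\subset B$ be open and let $\Phi:\cB_n\to\cO_B(\Omega)$ be a
morphism. For each $c$ and each $y\in\Omega$, it induces a functor
$\cT(D_c\times\R)\to\cT_{c'}(\Omega'\times I_\delta)$ for some $c'$, some
$\delta$ and some neighborhood $\Omega'$ of $y$. By (T1), this functor has a
kernel, whose germ along $D_c\times\{y\}\times\{0\}$ is well defined. One may
think of it as the family of the images $\Phi(e^{\pair px})$ of the plane
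waves.

\begin{defn}
We say that $\Phi$ \textbf{has phase} $S$, where $S$ is a phase on
$\R^n\times\Omega$, if this germ is isomorphic to that of $e^S$ for all $c$
and $y$.
\end{defn}

The phase is unique, since $S$ can be read off the support of $e^S$.

\begin{lem}\label{lem:rigid}
For every phase $S$, the pointed morphisms $\cB_n\to\cO_B(\Omega)$ with phase
$S$ form a contractible space.
\end{lem}

\begin{proof}
This space is the limit over $c$ of the corresponding spaces of pointed
morphisms out of $\cT(D_c\times\R)\otimes\K$. So we fix $c$. As the open set
varies, these spaces form a sheaf on $\Omega$, and it suffices to show that
its stalks are contractible. The source being compact, a stalk is the space of
such morphisms into $\cO_{B,y}$.

Let $\Omega'\ni y$ and $I_\delta$ be small. By Lemma \ref{lem:est}, the
functor with kernel $e^S$ takes its values in some
$\cT_{c'}(\Omega'\times I_\delta)$. By (T1), the functors isomorphic to it
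form the space $B\!\Aut(e^S)$. A pointing is an isomorphism of the restriction
of the kernel to $p=0$ with $\one$. The stalk is therefore the filtered
colimit of the fibers of the restriction maps
\[
B\!\Aut(e^S)\longrightarrow B\!\Aut(\one).
\]
By \eqref{eq:end}, the induced map of endomorphism algebras is
\[
R\Gamma(D_c\times\Omega'\times I_\delta;\kk)\longrightarrow
R\Gamma(\{0\}\times\Omega'\times I_\delta;\kk).
\]
It is an equivalence, because $D_c$ is contractible. Hence all the fibers are
contractible.
\end{proof}

\begin{defn}\label{def:osc}
Let $\phi:B\to A$ be smooth. A pointed morphism $\Phi:\cO_A\to\phi_*\cO_B$ is
\textbf{oscillatory} if, for all charts $g:U\to\R^n$ in some atlas of $A$, the
morphism $\Phi\circ g^*$ has a phase, and this phase equals
$\pair{p}{g(\phi(y))}$ at $\hbar=0$. It has \textbf{wave front} $V$, where $V$
is a deformed cotangent lift over $\phi$, if for every smooth $g:U\to\R^n$ the
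morphism $\Phi\circ g^*$ has the same phase as
$V\circ T^*g:\R^n\to\phi^{-1}(U)$.
\end{defn}

For example, the inverse image $\phi^*$ has wave front $T^*\phi$.

\subsection{Stationary phase}

\begin{lem}\label{lem:morse}
Let $h(w,z)$ be a continuous function on $\R^{2m}\times Z$, with $Z$ locally
compact. Suppose that $h$ is smooth in $w=(x,q)$, that its $w$-derivatives are
jointly continuous, and that $\|\partial_w^2h\|\leq1/2$. Then
$\Psi=-\pair qx+h$ has a unique critical point $w_0(z)$, and
\[
\int_we^{\Psi}\simeq e^{\Psi(w_0(z),z)}[-m].
\]
\end{lem}

\begin{proof}
Set $\Psi_0(w)=-\pair qx$. Its gradient is an orthogonal linear map. By the
contraction principle, $w_0$ exists, is unique and depends continuously on
$z$. We have
\[
\Psi(w_0+w)=\Psi(w_0)+\Psi_0(w)+\tilde h(w),\qquad
|\nabla\tilde h|\leq\tfrac12|w|,\quad|\tilde h|\leq\tfrac14|w|^2 .
\]
For $s\in[0,1]$, the function $\Psi_s=\Psi_0+s\tilde h$ thus satisfies
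$|\nabla\Psi_s|\geq|w|/2$. The vector field
$X_s=-\tilde h\,\nabla\Psi_s/|\nabla\Psi_s|^2$ is smooth for $w\neq0$, and
$|X_s|\leq|w|/2$. Its flow $\gamma_s$ exists for $s\in[0,1]$ and changes $|w|$
by a bounded factor. It therefore extends to a homeomorphism of
$\R^{2m}\times Z$ over $Z$. By construction, $\Psi_s\circ\gamma_s=\Psi_0$.
Direct images are invariant under homeomorphisms of the fibers, so that
\[
\int_we^\Psi\simeq e^{\Psi(w_0)}\otimes\int_{x,q}e^{-\pair qx}.
\]
The integral in $q$ is $\one[-m]$ at $x=0$ and vanishes elsewhere, by Lemma
\ref{lem:band}. The last factor is thus $\one[-m]$.
\end{proof}

\begin{prop}\label{prop:stat}
Suppose that $\Phi:\cB_m\to\cO_B(\Omega)$ has phase $R$. Let $f(p,x,\hbar)$ be
a smooth function on $D_c\times\R^m\times I$ whose first and second
$x$-derivatives are bounded. Let $\Theta:\cT(D_c\times\R)\otimes\K\to\cB_m$
have kernel $e^f$. Then, near each point of $\Omega$, the kernel of
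$\Phi\circ\Theta$ is the exponential of
\[
\crit_{x,q}\big(f(p,x,\hbar)-\pair qx+R(q,y,\hbar)\big).
\]
\end{prop}

\begin{proof}
Let $|\partial_xf|\leq c'$ and $\|\partial_x^2f\|\leq b$, with $b>0$. By Lemma
\ref{lem:band}, the Fourier transform of $e^f$ is supported on $|q|\leq c'$.
The kernel of $\Phi\circ\Theta$ is $\int_q\widehat{e^f}\otimes e^R$, and it is
unchanged if we modify $R$ outside $D_{c'}$. Write
$R(q,y,0)=\pair q{\psi(y)}$, choose a compactly supported function $\kappa$
equal to $1$ near $D_{c'}$, and replace $R$ with
\[
\tilde R=\pair q{\psi(y)}+\kappa(q)\big(R-\pair q{\psi(y)}\big).
\]
For $y$ in a compact neighborhood and $\hbar$ small, $\tilde R$ is defined for
all $q$, and $\|\partial_q^2\tilde R\|\leq1/(4b)$. The kernel becomes
\[
\int_{x,q}e^{\,f-\pair qx+\tilde R}\,[m].
\]
The substitution $(x,q)\mapsto(\lambda x,q/\lambda)$ with $\lambda^2=1/(2b)$
preserves $\pair qx$ and makes both Hessians at most $1/2$. Lemma
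\ref{lem:morse} now applies. The critical point satisfies
$q=\partial_xf\in D_{c'}$, and $\tilde R=R$ near such points.
\end{proof}

\subsection{Composition}

\begin{thm}\label{thm:symbol}
Every oscillatory morphism has a unique wave front. For every $V:A\to B$ in
$\Lift$, the pointed morphisms with wave front $V$ form a contractible space.
The wave front of a composite, or of an external product, is the composite, or
the product, of the wave fronts.
\end{thm}

\begin{proof}
We start with a special case of Proposition \ref{prop:stat}. If
$\rho:\R^m\to\R^n$ is in $\Euc$, then $\rho^*:\cB_n\to\cB_m$ has kernel
$e^{\pair p{\rho(x)}}$. Comparing with \eqref{eq:comp}, we find:
\begin{equation}\label{eq:rho}
\text{if $\Phi$ has the phase of $W$, then $\Phi\circ\rho^*$ has the phase of
$W\circ T^*\rho$.}
\end{equation}

Let $\Phi$ be oscillatory. Each chart $g$ of the given atlas, with domain $U$,
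yields a deformed cotangent lift $V_g:U\to\phi^{-1}(U)$. Near a point of $U$,
any smooth map $g'$ to a euclidean space can be written as $\rho\circ g$ with
$\rho$ in $\Euc$. By \eqref{eq:rho}, $\Phi\circ g'^*$ has there the phase of
$V_g\circ T^*g'$. Taking for $g'$ another chart of the atlas, we see that the
$V_g$ agree on overlaps. They glue to a wave front for $\Phi$, which is unique
because phases are.

Now let $V$ be given. For $g:U\to\R^n$, let
\[
P_g\subset\Map_*\big(\cB_n,\cO_B(\phi^{-1}U)\big)
\]
be the space of morphisms having the phase of $V\circ T^*g$. By Lemma
\ref{lem:rigid}, it is a contractible component. By \eqref{eq:rho}, the
transition maps of Lemma \ref{lem:pres} preserve these components. The space
of morphisms with wave front $V$ is therefore $\lim_gP_g$, which is
contractible.

Next, let $\Phi$ and $\Phi'$ have wave fronts $V:A\to B$ and $W:B\to B'$, the
latter over $\psi$. Fix a chart $g$ of $A$, a radius $c$ and a point
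$y'\in B'$ that lies over the domain of $g$. Let $S$ be the phase of
$\Phi\circ g^*$. Take a chart $g'$ of $B$ centered at $\psi(y')$, and a map
$r=r_j$ as in Lemma \ref{lem:pres}. As a morphism from
$\cT(D_c\times\R)\otimes\K$ to the stalk $\cO_{B,\psi(y')}$, the morphism
$\Phi\circ g^*$ is isomorphic to $g'^*\circ\Theta$, where $\Theta$ has kernel
$e^{S(p,r(x),\hbar)}$. We apply Proposition \ref{prop:stat} to
$\Phi'\circ g'^*$ and $\Theta$. Near $y'$ and for small $\hbar$, the critical
point lies in the region where $r$ is the identity. So the kernel of
$\Phi'\circ\Phi\circ g^*$ is the exponential of \eqref{eq:comp}. Hence
$\Phi'\circ\Phi$ is oscillatory, with wave front $W\circ V$.

Finally, in product charts, the kernel of an external product is
$e^{S}\otimes e^{S'}\simeq e^{S+S'}$, and $S+S'$ is the phase of the product
of the wave fronts.
\end{proof}

We write $Q(V)$ for the morphism with wave front $V$. The next proposition
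justifies the term ``wave front.''

\begin{prop}\label{prop:wf}
For every family of functions $f$, we have $Q(V)(e^f)\simeq e^{Vf}$. For every
section $F$ of $\cO_A$, we have, locally on $B$ and for small $\hbar$,
\[
\ms\big((Q(V)F)_\hbar\big)\subset V_\hbar\big(\ms(F_\hbar)\big).
\]
\end{prop}

\begin{proof}
For the first claim, we compose $V$ with the morphism $\R\to A$ of phase $sf$
and apply Theorem \ref{thm:symbol} to the plane wave with $s=1$. For the
second, we work in a chart and replace $F$ by $r^*F$. Then
$Q(V)F=\int_p\widehat F\otimes e^S$, and we conclude by Lemma \ref{lem:est}
and (T3). The points $x=\partial_pS$ that occur lie in the region where $r$ is
the identity.
\end{proof}

\section{Star products}\label{sec:star}

\subsection{The quantization functor}

We now assemble these results. Let $\Quant$ be the $\infty$-category of pairs
$(A,\cG)$, where $A$ is a manifold and $\cG$ is a pointed $\cV$-valued sheaf
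on $A$. A morphism $(A,\cG)\to(B,\cG')$ is a smooth map $\phi:B\to A$ together
with a pointed morphism $\cG\to\phi_*\cG'$. The external product makes
$\Quant$ symmetric monoidal. Its unit $(\mathrm{pt},\K)$ is initial, just as
the unit of $\Mic$ is. A monoid in $\Quant$ is a manifold with a sheaf of
algebras in $\cV$.

\begin{thm}\label{thm:functor}
There is a symmetric monoidal functor
\[
Q:\Lift\longrightarrow\Quant,\qquad Q(A)=(A,\cO_A),
\]
that identifies $\Lift(A,B)$ with the space of oscillatory morphisms from
$Q(A)$ to $Q(B)$. Its restriction to $\hbar=0$ is the symmetric monoidal
functor given by ordinary inverse images. Its composite with
\eqref{eq:rescale} is a faithful symmetric monoidal functor $\Mic\to\Quant$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:symbol} and Lemma \ref{lem:pres}, $V\mapsto Q(V)$ is a
functor to the homotopy category $h\Quant$ that is compatible with products.
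It is symmetric monoidal, because the associativity, unit and symmetry
constraints are inverse images under the corresponding diffeomorphisms. Form
the symmetric monoidal $\infty$-category
\[
\mathbf P=\Lift\times_{h\Quant}\Quant .
\]
The projection $\mathbf P\to\Lift$ is essentially surjective. On mapping
spaces, its fiber over $V$ is the component of $Q(V)$, which is contractible.
So this projection is an equivalence. Its inverse, followed by the projection
to $\Quant$, is the functor we want.

Restriction to $\hbar=0$ is the base change along $\K\to\cT(\mathrm{pt})$.
Lemma \ref{lem:rigid} holds with the same proof when $I_\delta$ is replaced by
$\{0\}$ in the target, and so does the contractibility in Theorem
\ref{thm:symbol}. After base change, $Q(V)$ and $\phi^*$ have the same phases.
The two symmetric monoidal functors thus lift the same functor to the homotopy
category, through contractible components. They are equivalent by the argument
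just given.
\end{proof}

\begin{defn}
A \textbf{star product} on $M$ is a monoid structure on $(M,\cO_M)$ in
$\Quant$ whose multiplication is oscillatory. We denote by $\Star$ the
$\infty$-category of manifolds with star products and of monoid morphisms that
are oscillatory.
\end{defn}

Monoids and their morphisms are understood with all higher coherences. The
oscillation condition is a property of the binary product alone. It takes the
place of the usual requirement that a star product be bidifferential.

\begin{thm}\label{thm:class}
There is an equivalence of symmetric monoidal $\infty$-categories
\[
\Pois^{\mathrm{op}}\simeq\Star
\]
that preserves the underlying manifolds. The star product corresponding to
$\pi_\hbar$ reduces to $\otimes$ at $\hbar=0$, and
\[
e^f\star e^g\simeq e^{f\bullet g},\qquad
f\bullet g-g\bullet f=\{f,g\}_\hbar+O(\hbar^2).
\]
In particular, star products on $M$, up to oscillatory isomorphisms over the
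identity, correspond bijectively to families of Poisson structures with
$\pi_0=0$, up to families of diffeomorphisms starting at the identity.
\end{thm}

\begin{proof}
On mapping spaces, $Q$ is an inclusion of components. A monoid structure on
$Q(M)$ therefore lifts to $\Lift$ exactly when all its operations
$Q(M)^{\otimes k}\to Q(M)$ lie in these components, and the space of lifts is
then contractible. The unit is $Q(\un)$, since the unit object is initial. The
other operations are built from the multiplication by composites, products and
permutations. So the condition is that the multiplication be oscillatory. The
same reasoning applies to monoid morphisms. Hence $Q$ induces a symmetric
monoidal equivalence $\Alg(\Lift)\simeq\Star$, and we conclude by Theorem
\ref{thm:monoids}. The remaining claims follow from Theorem \ref{thm:functor}
and Propositions \ref{prop:wf} and \ref{prop:dirac}.
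\end{proof}

Sending $(M,\pi)$ to the family $\hbar\pi$, and a Poisson map to the constant
family, we obtain the functorial quantization announced in the introduction.

\begin{cor}\label{cor:main}
There is a faithful contravariant symmetric monoidal functor
$(M,\pi)\mapsto(\cO_M,\star)$ from the category of all smooth Poisson
manifolds and all Poisson maps to $\Star$. At $\hbar=0$, it gives the tensor
product and the inverse image. The product satisfies
$e^f\star e^g\simeq e^{f\bullet g}$ with
$f\bullet g-g\bullet f=\hbar\{f,g\}+O(\hbar^2)$.
\end{cor}

\begin{note*}
These products can be evaluated at numerical values of $\hbar$. If $M$ is
compact, then $\cO_M(M)=\colim_{c,\delta}\cT_c(M\times I_\delta)$. By the
definition of morphisms between formal colimits, the product of $c$-Lipschitz
objects and its associativity isomorphism are defined on an interval
$I_\delta$ that depends only on $c$. They are $\Lambda$-linear, so they
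restrict to each $\hbar\in I_\delta$.
\end{note*}

\subsection{Examples}

\subsubsection*{Constant and linear brackets}
For a constant Poisson structure, one may take the phase
$\pair{p_1+p_2}{y}+\frac\hbar2\pi(p_1,p_2)$. On Fourier transforms, $\star$ is
then a twisted convolution, as for the Moyal product. For the dual of a Lie
algebra, one may take
$\hbar^{-1}\pair{\log(\exp\hbar p_1\exp\hbar p_2)}{y}$. Then $\star$ is the
convolution of sheaves supported near the identity of the Lie group.

\subsubsection*{Symmetries}
By Corollary \ref{cor:main}, the whole group of Poisson diffeomorphisms of $M$
acts on $(\cO_M,\star)$. A Poisson Lie group $G$ is a monoid among Poisson
manifolds, so $(\cO_G,\star)$ is a bialgebra in $\Quant$. A Poisson action of
$G$ on $M$ makes $(\cO_M,\star)$ a comodule algebra over it.

\subsubsection*{Coisotropic submanifolds}
The proof of Theorem \ref{thm:class} applies to modules as well. By Theorem
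\ref{thm:monoids}, the oscillatory actions of $(\cO_M,\star)$ on $\cO_B$ thus
correspond to the basic Poisson families $u:T^*B\to M$. We say that the action
is \textbf{supported on} a map $i:B\to M$ if $u(0_y)=i(y)$ for all $\hbar$.

\begin{cor}
Let $Y$ be a closed submanifold of a Poisson manifold $(M,\pi)$. Then
$(\cO_M,\star)$ has an oscillatory action on $\cO_Y$ supported on the
inclusion if and only if $Y$ is coisotropic.
\end{cor}

\begin{proof}
Suppose that $u$ exists. If $f$ and $g$ vanish on $Y$, then $u^*f$ and $u^*g$
vanish on the zero section of $T^*Y$, which is lagrangian. So their bracket
$\hbar\,u^*\{f,g\}$ vanishes there too, and $Y$ is coisotropic.

For the converse, let $\Gamma$ be the local symplectic groupoid of $M$
\cite{CoDW}. It is a symplectic manifold that contains $M$ as a lagrangian
submanifold. It has a Poisson retraction $\alpha$ and an anti-Poisson
retraction $\beta$ onto $M$, with symplectically orthogonal fibers. The
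submanifold $\beta^{-1}(Y)$ is coisotropic. Its characteristic distribution
$K$ is tangent to the fibers of $\alpha$, so it meets $TM$ trivially. Choose a
submanifold $P$ with $Y\subset P\subset\beta^{-1}(Y)$ whose tangent bundle is
complementary to $K$. Then $P$ is symplectic, and $Y$ is lagrangian in it.

The hamiltonian vector field of $\alpha^*f$ is tangent to $\beta^{-1}(Y)$. Its
projection to $TP$ along $K$ is the hamiltonian vector field of
$\alpha^*f|_P$. Since $K$ annihilates $\alpha^*g$, the map $\alpha|_P$ is
Poisson. We identify $[P,Y]$ with $[T^*Y,Y]$ and set $u(w)=\alpha(\hbar w)$.
This is a basic family of Poisson maps to $(M,\hbar\pi)$ with $u(0_y)=y$.
\end{proof}

\subsection{Euler characteristics}

We end by descending from categories to vector spaces, the target envisaged in
\cite{CDW1}. Let $A$ be real analytic. We call a section $F$ of $\cO_A$
\textbf{constructible} if it is locally represented by a bounded complex whose
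extension by zero to $U\times I\times[-\infty,\infty]$ is $\R$-constructible.
The Euler characteristic $\chi(F)$ of its stalks is a function of
$(x,\hbar,t)$, defined as a germ at $\hbar=0$. Let $\mathcal E(A)$ be the
complex vector space of the germs that are, locally on $A$, linear
combinations of such functions.

Constructibility up to infinity is preserved by inverse images and by direct
images with proper supports under globally subanalytic maps. The map $\chi$
turns the latter into integrals against the compactly supported Euler
characteristic; see \cite{Sch}. In particular, the external product induces a
product $\mathcal E(A)\otimes\mathcal E(B)\to\mathcal E(A\times B)$, which is
Euler convolution in $t$.

\begin{thm}\label{thm:euler}
The rule $\chi(F)\mapsto\chi(Q(V)F)$ makes $\mathcal E$ a lax symmetric
monoidal functor from analytic deformed cotangent lifts to vector spaces. It
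induces a faithful contravariant functor from real analytic Poisson manifolds
and analytic Poisson maps to unital associative algebras, in which
$\chi(e^f)\star\chi(e^g)=\chi(e^{f\bullet g})$ for analytic $f$ and $g$.
\end{thm}

\begin{proof}
We work in an analytic chart $\R^n$ centered at $\phi(y)$, in which $V$ has
the analytic phase $S$. Let $F$ be constructible and $c$-Lipschitz, and let
$r$ be the nearest point projection onto a small closed cube centered at the
origin. Near this cube, $F=\int_pG\otimes e^{\pair px}$ with $G$ supported on
$D_c$. Hence $r^*F=\int_pG\otimes e^{\pair p{r(x)}}$, which is $c$-Lipschitz
by Lemma \ref{lem:band}. It has the same germ as $F$, and it is constructible
up to infinity because $r$ is semialgebraic. Near $y$, we thus have
\[
Q(V)F\simeq\int_{p\in D_c}\int_x r^*F\otimes e^{S-\pair px}\,[n].
\]
All the data here are globally subanalytic for $(y,\hbar)$ in a small compact
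cube. So $Q(V)F$ is constructible. With $a=\chi(F)$, its Euler characteristic
is
\[
(-1)^n\int_{D_c\times\R^n}
a\big(r(x),\hbar,t+S(p,y,\hbar)-\pair px\big)\,d\chi(p,x).
\]
This is linear in $a$, and the same $c$ and $r$ may be used for finitely many
$F$. The rule therefore defines a linear map. Functoriality and compatibility
with products follow from Theorem \ref{thm:symbol}.

An analytic manifold has an analytic connection, by Grauert's embedding
theorem. With this choice, Lemmas \ref{lem:real} and \ref{lem:flow} involve
only analytic vector fields. The monoids and monoid morphisms attached to
analytic Poisson manifolds and maps are then analytic, and we apply
$\mathcal E$ to them. At $\hbar=0$, the homomorphism attached to $\phi$ sends
$\chi(e^f)$ to $\chi(e^{f\circ\phi})$. Since analytic functions separate
points, it determines $\phi$.
\end{proof}

\end{document}
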